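# Hypersurface orbital varieties of $sl(N,\mathbb C)$ and the Smith normal form

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short, self-contained proof of the description of the hypersurface orbital varieties of $sl(N,\mathbb C)$: their tableaux, their $\sigma$-sets, and the determinantal equation conjectured by Benlolo and Sanderson. The Smith normal form of $x+t\,\mathrm{id}$ shows that the Jordan type of $x$ drops wherever the proposed equation vanishes. A dimension count then identifies the zero set and proves the equation irreducible at the same time.

## I. Introduction

Let $\mathfrak n$ be the space of strictly upper-triangular complex $N\times N$ matrices. The *orbital varieties* of $sl(N,\mathbb C)$ are the irreducible components of the intersections of $\mathfrak n$ with nilpotent orbits. They are indexed by standard Young tableaux, but their equations are not known in general. The first non-linear case is that of a *hypersurface orbital variety*, whose closure has codimension one in the nilradical $\mathfrak m$ of a standard parabolic subalgebra. Such a closure is cut out of $\mathfrak m$ by one polynomial $f$.

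Benlolo and Sanderson [BS, Theorem 2 and Corollary 1] read off from the tableau the smallest interval of simple roots on which $f$ is supported, its *$\sigma$-set*. Their argument uses jeu de taquin and results on projections of orbital varieties. They also conjectured that $f$ is the lowest coefficient in $t$ of a corner minor of a submatrix of $x+t\,\mathrm{id}$, and proved two cases.

Joseph and Melnikov [JM] proved the conjecture. They show that the zero set of the proposed polynomial is stable under the parabolic subgroup, and they give three proofs of its irreducibility. Two use associated varieties of highest weight modules or of their annihilators. The other combines a detailed count of powers of $t$ with the classification of hypersurface tableaux. Fittouhi and Joseph later obtained irreducibility from semi-invariance and restriction to a Weierstrass section [FJ1, 5.3]. They identified the zero set by evaluating the minor on a subspace $\mathfrak n\cap w(\mathfrak n)$, using an induction and a factorization deduced from Richardson's dense orbit theorem [FJ2, 1.10 and 2.6].

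We prove the theorem of [BS] and the full conjecture together, from linear algebra and elementary dimension theory. The idea is to consider all minors of a given order at once. Their greatest common divisor records the Jordan type of $x$, and the proposed polynomial divides the critical coefficient of each of them. Every component of its zero set is therefore an orbital variety closure, by dimension alone. Only one tableau is available for such a component, so irreducibility needs no separate argument. Semi-invariance, Richardson's theorem, sections, representation theory and jeu de taquin are not used.

The results are not new, and several ingredients of the proof are borrowed. Lemma 1 is due to Spaltenstein [Sp]. Lemma 2 and its proof are essentially those of [BS, Lemma 1] and [JM, 2.17]. Reading Jordan types from minors and disjoint paths goes back to Gansner [G] and Saks [Sa], and the paths below are the "composite lines" of [FJ2]. The Laplace expansion in Proposition 1 is a relative of the factorization in [FJ2, 1.10]. Baur and Hille [BH] study the non-generic locus of $\mathfrak m$ by a different kind of rank condition. Our contribution is the route through Proposition 1(b) and the proof of Theorem 1. All the lemmas are proved here.

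## II. Notation

Fix a subset $\tau$ of the set $\Pi=\{\alpha_1,\dots,\alpha_{N-1}\}$ of simple roots, where $\alpha_u=\varepsilon_u-\varepsilon_{u+1}$. It divides $\{1,\dots,N\}$ into consecutive intervals $C_1,\dots,C_\ell$, called *chains*: $u$ and $u+1$ lie in the same chain exactly when $\alpha_u\in\tau$. Put $c_k=|C_k|$, and let $\rho(u)\ge1$ be the position of $u$ in its chain. The nilradical attached to $\tau$ is
$$\mathfrak m=\{x\in\mathfrak n \mid x_{uv}=0 \text{ whenever } u,v \text{ lie in the same chain}\}.$$
We call $(C_a,C_b)$, with $a<b$, a *neighbouring pair* if $c_a=c_b$ and no chain between them has this length.

Write $r_T(u)$ for the row of $u$ in a standard tableau $T$. These numbers determine $T$. The *Richardson tableau* $T_R$ is defined by $r_{T_R}(u)=\rho(u)$. Its shape $\lambda$ satisfies $\lambda_s=\#\{k\mid c_k\ge s\}$. We denote by $T_b$ the array obtained from $T_R$ by moving the largest element of $C_b$ down one row, rows being kept increasing and left-justified.

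For a partition $\mu$, put $\mu_{>s}=\mu_{s+1}+\mu_{s+2}+\cdots$. Unless stated otherwise, codimensions are taken in $\mathfrak n$. Then
$$\lambda_{>s}=\sum_k\max(c_k-s,0),\qquad \operatorname{codim}\mathfrak m=\sum_u(\rho(u)-1)=\sum_{s\ge1}\lambda_{>s}. \tag{1}$$

Finally, $x_{[i,j]}$ is the submatrix of $x$ on the rows and columns $i,\dots,j$, and $T^{[1,u]}$ is the subtableau of $T$ formed by the entries at most $u$.

## III. Jordan types and standard tableaux

For a standard tableau $T$ with $N$ boxes, let $\mathfrak n_T$ be the set of $x\in\mathfrak n$ such that, for every $u$, the Jordan type of $x_{[1,u]}$ is the shape of $T^{[1,u]}$.

**Lemma 1 [Sp]:** *The sets $\mathfrak n_T$ partition $\mathfrak n$. If $T$ has shape $\mu$, then:*

*(a) $\mathfrak n_T$ is irreducible and locally closed, of codimension $\sum_u(r_T(u)-1)=\sum_{s\ge1}\mu_{>s}$;*

*(b) if $x_{u-1,u}$ vanishes on $\mathfrak n_T$, then $r_T(u)>r_T(u-1)$.*

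**Proof:** Let $y=x_{[1,u-1]}$ have type $\nu$, and write
$$x_{[1,u]}=\begin{pmatrix}y&z\\0&0\end{pmatrix},\qquad\text{so that}\qquad x_{[1,u]}^{\,k}=\begin{pmatrix}y^k&y^{k-1}z\\0&0\end{pmatrix}\quad(k\ge1).$$
The rank of this power equals $\operatorname{rk}y^k$ if $z$ lies in $E_k:=\ker y^{k-1}+\operatorname{im}y$, and is one larger otherwise. The subspaces $E_k$ increase to $\mathbb C^{u-1}$. The codimension of $E_k$ in $\mathbb C^{u-1}$ is $\operatorname{rk}y^{k-1}-\operatorname{rk}y^k$, the length of the $k$-th column of $\nu$. Put $E_0=\emptyset$.

The rank of the $k$-th power of a nilpotent matrix counts the boxes beyond column $k$ of its type. Hence the type of $x_{[1,u]}$ is $\nu$ with one box added, and this box lies in column $k$ exactly when $z\in E_k\setminus E_{k-1}$. This gives the partition of $\mathfrak n$.

If $u$ lies in column $k$ of $T$, it also shows that $\mathfrak n_{T^{[1,u]}}$ is open, and dense in every fibre, in the vector bundle over $\mathfrak n_{T^{[1,u-1]}}$ with fibres $E_k$. These fibres have codimension $r_T(u)-1$ in $\mathbb C^{u-1}$. Part (a) follows by induction.

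For (b), suppose $r_T(u)\le r_T(u-1)$. Then $u-1$ lies in one of the first $k-1$ columns of $T$, so $\ker y^{k-1}$ is larger than $\ker x_{[1,u-2]}^{\,k-1}$. Thus $E_k\not\subset\mathbb C^{u-2}$, and some $z\in E_k\setminus E_{k-1}$ has last coordinate $x_{u-1,u}\neq0$. The resulting matrix extends, one column at a time, to a point of $\mathfrak n_T$. ∎

The sets $\mathfrak n_T$ of shape $\mu$ have equal dimension and partition $\mathcal O_\mu\cap\mathfrak n$, where $\mathcal O_\mu$ is the orbit of type $\mu$. Their closures in $\mathcal O_\mu\cap\mathfrak n$ are therefore its irreducible components, the orbital varieties $\mathcal V_T$. This labelling agrees with the Robinson–Schensted labelling used in [BS]; see [St] or [M].

We call $\mathcal V_T$ a *hypersurface orbital variety in $\mathfrak m$* if $\overline{\mathcal V}_T=\overline{\mathfrak n}_T$ is a hypersurface in $\mathfrak m$. In [BS] one also asks that $\tau$ be the whole $\tau$-invariant of $\mathcal V_T$. We do not need this restriction.

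**Lemma 2:** *If $\mathcal V_T$ is a hypersurface orbital variety in $\mathfrak m$, then $T=T_b$ for some neighbouring pair $(C_a,C_b)$.*

**Proof:** By Lemma 1(b), $r_T$ increases strictly along each chain. So $r_T-\rho$ is non-negative and weakly increasing along each chain. By Lemma 1(a) and (1), the sum of its values is $1$. It therefore vanishes except at the last element $j$ of one chain $C_b$, where it equals $1$. That is, $T=T_b$.

Let $I=c_b$. Row $I$ of $T^{[1,j]}$ has $\#\{k<b\mid c_k\ge I\}$ boxes, and row $I+1$ has $\#\{k<b\mid c_k>I\}+1$ boxes. The first number is at least the second, so some chain before $C_b$ has length $I$. Take the last such chain as $C_a$. ∎

## IV. Minors and disjoint paths

Let $X$ be the generic matrix of $\mathfrak m$. Its $(u,v)$ entry is the indeterminate $x_{uv}$ if $v$ lies in a later chain than $u$, and is zero otherwise.

Consider a minor of $X+t\,\mathrm{id}$ of order $N-s$, with row set $U$ and column set $V$. A non-zero term of it is given by a bijection $\pi:U\to V$ such that, for each $u\in U$, one of the following holds:

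- $\pi(u)=u$, which contributes a factor $t$;
- $\pi(u)$ lies in a later chain than $u$, which contributes a factor $x_{u,\pi(u)}$.

Remove the fixed points of $\pi$ from $\{1,\dots,N\}$, and draw the arrows $u\to\pi(u)$ on the remaining points. The result is a system of $s$ disjoint paths, some possibly single points. They start at the $s$ points outside $V$ and end at the $s$ points outside $U$. A path meets each chain at most once, so
$$\pi \text{ has at least } \max(c_k-s,0) \text{ fixed points in } C_k. \tag{2}$$

Now fix a neighbouring pair $(C_a,C_b)$, and put
$$I=c_a=c_b,\qquad i=\min C_a,\qquad j=\max C_b,$$
$$A=C_a\cup\dots\cup C_{b-1},\qquad B=C_{a+1}\cup\dots\cup C_b.$$
Let $D(t)$ be the minor of $X+t\,\mathrm{id}$ with rows $A$ and columns $B$. In the notation of [BS], it is the corner minor $\det\mathrm{cMin}_I\big((X+t\,\mathrm{id})_{[i,j]}\big)$, and $I$ is the *thickness*.

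**Definition:** $f_{a,b}$ is the coefficient of the lowest power of $t$ occurring in $D(t)$.

**Lemma 3:** *$D(t)$ is non-zero. The polynomial $f_{a,b}$ is homogeneous of degree $\sum_{k=a}^{b}\min(c_k,I)-I>0$, and has degree at most one in each coordinate. It involves only coordinates $x_{uv}$ with $u\in A$ and $v\in B$. Each of its monomials contains a coordinate from row $i$ and a coordinate from column $j$.*

**Proof:** Apply the description above to the chains $C_a,\dots,C_b$ alone. The terms of $D(t)$ correspond to the systems of $I$ disjoint paths from $C_a$ to $C_b$. A monomial determines its arrows, so nothing cancels.

Such a system covers at most $\min(c_k,I)$ points of $C_k$. These bounds are attained simultaneously: let the $h$-th path, for $1\le h\le I$, visit the $h$-th element of every chain that has one. So $f_{a,b}$ is a signed sum over the systems attaining all the bounds. Each of them has $\sum_{k=a}^b\min(c_k,I)-I$ distinct arrows, of which one leaves $i$ and one enters $j$. ∎

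To connect minors with Jordan types we use the Smith normal form. If $x$ is nilpotent of type $\mu$, the non-trivial invariant factors of $x+t\,\mathrm{id}$ over $\mathbb C[t]$ are $t^{\mu_1},t^{\mu_2},\dots$. Hence, for $s<N$,
$$\gcd\{\text{minors of } x+t\,\mathrm{id} \text{ of order } N-s\}=t^{\mu_{>s}}. \tag{3}$$

**Proposition 1:** *Let $x\in\mathfrak m$ have Jordan type $\mu$.*

*(a) $\mu_{>s}\ge\lambda_{>s}$ for every $s\ge1$.*

*(b) If $f_{a,b}(x)=0$, then $\mu_{>I}>\lambda_{>I}$.*

**Proof:** Both sides of (a) vanish if $s\ge N$. If $s<N$, then by (1) and (2) every term of every minor of order $N-s$ is divisible by $t^{\lambda_{>s}}$. Now (a) follows from (3).

For (b), put $d=\lambda_{>I}$, and let $\Delta$ be any minor of $X+t\,\mathrm{id}$ of order $N-I$. By (3), it suffices to show that $f_{a,b}$ divides the coefficient of $t^d$ in $\Delta$. We may assume this coefficient is non-zero.

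Let $\pi$ be a term of $\Delta$ with exactly $d$ fixed points. Equality holds in (2) for every $k$, so $\pi$ fixes no point of $C_a$ or $C_b$. Hence each of the $I$ paths passes through both $C_a$ and $C_b$. In particular, no path ends in $A$, so $A\subset U$.

Let $u\in A$. If $u$ is fixed, then $u\notin C_a$, so $\pi(u)=u\in B$. If $u$ is not fixed, its path has still to pass through $C_b$, so again $\pi(u)\in B$. Since $|A|=|B|$, we get $\pi(A)=B$.

Expand $\Delta$ along the rows $A$ by Laplace's rule. We have just shown that all terms with $d$ fixed points belong to the single summand $\pm D(t)Q(t)$, where $Q(t)$ is the minor complementary to $D(t)$ in $\Delta$. This summand is a sum of terms of $\Delta$, so it contains no lower power of $t$. The coefficient of $t^d$ in $\Delta$ is therefore the lowest coefficient of $\pm D(t)Q(t)$. This is $\pm f_{a,b}$ times the lowest coefficient of $Q(t)$. ∎

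## V. The defining equation

**Theorem 1:** *Let $(C_a,C_b)$ be a neighbouring pair. Then $T_b$ is a standard tableau, $f_{a,b}$ is irreducible, and*
$$\overline{\mathcal V}_{T_b}=\{x\in\mathfrak m\mid f_{a,b}(x)=0\}.$$
*The ideal of $\overline{\mathcal V}_{T_b}$ in $\mathbb C[\mathfrak n]$ is generated by $f_{a,b}$ and the coordinates $x_{uv}$ with $u<v$ in the same chain. Every hypersurface orbital variety in $\mathfrak m$ arises in this way from exactly one neighbouring pair.*

**Proof:** By Lemma 3, $f_{a,b}$ is not constant. Let $g$ be an irreducible factor of it, and let $Z\subset\mathfrak m$ be the zero set of $g$. There are finitely many tableaux, so $Z\cap\mathfrak n_T$ is dense in $Z$ for some $T$, say of shape $\mu$. By Lemma 1(a), Proposition 1 and (1),
$$\operatorname{codim}\mathfrak n_T=\sum_{s\ge1}\mu_{>s}\ \ge\ 1+\sum_{s\ge1}\lambda_{>s}=\operatorname{codim}Z .$$
Since $Z$ lies in the irreducible variety $\overline{\mathfrak n}_T$, we conclude that $Z=\overline{\mathfrak n}_T$. By Lemma 2, $T=T_e$ for some $e$. Three observations determine $e$.

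1. *We have $c_e=I$.* Passing from $T_R$ to $T_e$ changes $\lambda_{>s}$ only for $s=c_e$, and we know that $\mu_{>I}>\lambda_{>I}$.

2. *We have $e\le b$.* Take $x\in\mathfrak n_T$, and apply Proposition 1(b) to $x_{[1,j]}$ and the chains $C_1,\dots,C_b$. It shows that $T^{[1,j]}$ and $T_R^{[1,j]}$ have different shapes. So the moved entry is at most $j$.

3. *We have $e>a$.* Put $u=\max C_a$. By Lemma 3, $g$ involves no entry of $x_{[1,u]}$. Thus $Z$ and $\mathfrak m$ have the same image under $x\mapsto x_{[1,u]}$. The image of $Z$ lies in the closure of $\mathfrak n_{T^{[1,u]}}$. If the moved entry were at most $u$, this closure would have smaller dimension than the image of $\mathfrak m$, by Lemma 1(a) and (1).

As $C_a$ and $C_b$ are neighbours, it follows that $e=b$. So $T_b$ is standard, and every irreducible factor of $f_{a,b}$ has the same zero set $\overline{\mathfrak n}_{T_b}$. Up to a scalar, $f_{a,b}$ is therefore a power of $g$. Since it has degree at most one in each coordinate, it is irreducible.

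The ideal is now given by the Nullstellensatz. The last assertion follows from Lemma 2, because distinct pairs give distinct tableaux. ∎

**Example 1:** Take $N=5$ with chains $\{1\},\{2,3\},\{4\},\{5\}$. Listing tableaux by rows, $T_R=(1\,2\,4\,5\mid 3)$. For the pair $(C_1,C_3)$,
$$D(t)=\det\begin{pmatrix}x_{12}&x_{13}&x_{14}\\ t&0&x_{24}\\ 0&t&x_{34}\end{pmatrix}=x_{14}\,t^2-(x_{12}x_{24}+x_{13}x_{34})\,t .$$
Thus $f_{1,3}=-(x_{12}x_{24}+x_{13}x_{34})$, and its zero set has tableau $T_3=(1\,2\,5\mid 3\,4)$. The other pair $(C_3,C_4)$ gives $f_{3,4}=x_{45}$ and $T_4=(1\,2\,4\mid 3\,5)$.

Here $\lambda_{>1}=1$. The coefficient of $t$ in the upper right $4\times4$ minor of $X+t\,\mathrm{id}$ is $f_{1,3}f_{3,4}$, which illustrates the divisibility in Proposition 1. The two tableaux have the same shape, and observations 2 and 3 are what tell them apart.

## VI. The $\sigma$-set and the characteristic polynomial

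Let $\mathcal V$ be a hypersurface orbital variety in $\mathfrak m$, with equation $f\in\mathbb C[\mathfrak m]$. Its *$\sigma$-set* is the smallest interval $\sigma(\mathcal V)\subset\Pi$ such that, for every coordinate $x_{uv}$ occurring in $f$, the root $\varepsilon_u-\varepsilon_v$ is a sum of elements of $\sigma(\mathcal V)$.

**Corollary 1 ([BS], Theorem 2 and Corollary 1):** *Suppose the tableau of $\mathcal V$ is obtained from $T_R$ by dropping the largest element $j$ of a chain of length $I$. Let $i$ be the smallest element of the preceding chain of length $I$. Then*
$$\sigma(\mathcal V)=\{\alpha_i,\dots,\alpha_{j-1}\}.$$
*In particular, if $j=N$, then $\sigma(\mathcal V)=\Pi$ if and only if the first and last chains both have length $I$ and $\lambda_I=\lambda_{I+1}+2$.*

**Proof:** By Theorem 1 we may take $f=f_{a,b}$, where $C_a$ and $C_b$ are the two chains named. Lemma 3 then gives $\sigma(\mathcal V)$. If $j=N$, this set is $\Pi$ exactly when $a=1$, that is, when the first and last chains have length $I$ and no other chain does. The number of chains of length $I$ is $\lambda_I-\lambda_{I+1}$. ∎

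Theorem 1 and Corollary 1 together give the conjecture of [BS, VII]. (We index so that $x_{[i,j]}$ has simple roots $\alpha_i,\dots,\alpha_{j-1}$, in agreement with the matrix displayed in [BS, Example 12].) When $\sigma(\mathcal V)=\Pi$, Lemma 3 gives $\deg f=\lambda_1+\dots+\lambda_I-I$. So $f$ is the coefficient called $m_{l(\lambda)}$ in [BS], and Propositions 1 and 2 of that paper are special cases.

For the last consequence we quote one result ([J, 2.9], [BBM, 4.15]). If the closure of an orbital variety $\mathcal V$ has codimension $n$ in $\mathfrak n$ and its ideal is generated by $n$ homogeneous weight vectors, then its characteristic polynomial $p_{\mathcal V}$ is the product of their weights. Here $x_{uv}$ is given the weight $\varepsilon_u-\varepsilon_v$. Let $R^+(\tau)$ be the set of positive roots that are sums of elements of $\tau$.

**Corollary 2:** *With the notation of Corollary 1,*
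$$p_{\mathcal V}=\Big(\prod_{\alpha\in R^+(\tau)}\alpha\Big)\cdot\sum_{k=0}^{I-1}(\varepsilon_{i+k}-\varepsilon_{j-k}).$$

**Proof:** Use the generators in Theorem 1. The coordinates among them have weights $\alpha\in R^+(\tau)$. Along a path the weights telescope, so every monomial of $f_{a,b}$ has weight $\sum_{u\in C_a}\varepsilon_u-\sum_{v\in C_b}\varepsilon_v$. ∎
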